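\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\curl}{\nabla\times}
\newcommand{\ENZ}{\Omega\setminus\overline{D}}

\title{\bf\Large A short proof of spectral analyticity\\ for a high-contrast Maxwell operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a perfectly conducting cavity whose permittivity is $1$ in a Lipschitz inclusion and $\de\in\C$ in the surrounding shell. Kohn and Venkatraman showed that its Maxwell eigenvalues and eigenfields are analytic in $\de$ near the degenerate value $\de=0$, even when the limiting eigenvalue is multiple. We give a short proof. The degeneracy is confined to the curl-free fields that vanish in the inclusion, and these decouple for every $\de$. On the remaining curl-free fields, the Sobolev extension theorem gives coercivity at $\de=0$. One Schur complement then reduces the problem to Rellich's theorem.
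\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

This paper concerns the resonances of a cavity $\Omega\subset\R^3$ in which a dielectric core $D$ is surrounded by an epsilon-near-zero (ENZ) material. With a perfectly conducting wall, the electric field satisfies
\begin{equation}\label{e.strong}
\begin{cases}
\curl\curl\bE=\la\,\e_\de\bE &\text{in }\Omega,\\
\bE\times\nu_\Omega=0 &\text{on }\partial\Omega,
\end{cases}
\qquad\text{where}\quad \e_\de:=1_D+\de\,1_{\ENZ}.
\end{equation}
Liberal, Mahmoud and Engheta \cite{LME} observed that at $\de=0$ such a cavity can have resonances that do not depend on the shape of the shell. Losses and detuning make $\de$ a small complex number, so one wants to know how the resonances move with $\de$. Kohn and Venkatraman \cite{KV} showed that they move analytically.

The perturbation looks singular, because at $\de=0$ the gradient of any smooth function supported in the shell solves \eqref{e.strong} for every $\la$. We show that once the curl-free fields vanishing in $D$ are set aside, the perturbation is regular.

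\subsection{Set-up and main results}

Throughout, $\Omega$ and $D$ are bounded, connected Lipschitz domains in $\R^3$ with $\overline D\subset\Omega$. We make no other topological assumption. We write $(f,g)=\int_\Omega f\cdot\overline g$ and $\|f\|$ for the inner product and norm of $L^2:=L^2(\Omega;\C^3)$. The symbol $\perp$ always refers to this inner product. Let $X:=H_0(\mathrm{curl},\Omega)$, with norm $(\|f\|^2+\|\curl f\|^2)^{1/2}$. A \emph{solution} of \eqref{e.strong} is a field $\bE\in X$ with
\begin{equation}\label{e.weak}
(\curl\bE,\curl\bF)=\la\,(\e_\de\bE,\bF)\qquad\text{for all }\bF\in X.
\end{equation}
As in \cite{KV}, only $\la\ne0$ is considered. Set
\[
G:=\{g\in X:\curl g=0\},\qquad N:=\{g\in G: g=0\text{ in }D\}.
\]
For $\bF\in N$ we have $\e_\de\bF=\de\bF$, so \eqref{e.weak} reads
\begin{equation}\label{e.decouple}
0=\la\de\,(\bE,\bF)\qquad(\bF\in N).
\end{equation}
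Thus for $\de\neq0$ every solution is orthogonal to $N$. For $\de=0$ the elements of $N$ are trivial solutions, and one counts solutions modulo $N$. In both cases the eigenspace is therefore
\[
\cE_\de(\la):=\{\bE\in X:\ \bE\text{ solves \eqref{e.weak} and }\bE\perp N\}.
\]
We call $\la\ne0$ an \emph{eigenvalue} if $\cE_\de(\la)\ne\{0\}$. Its \emph{multiplicity} is $\dim\cE_\de(\la)$.

Theorem~\ref{t.limit} shows that the eigenvalues at $\de=0$ form a positive sequence tending to infinity. Theorem~\ref{t.main} shows that one of multiplicity $h$ continues into $h$ holomorphic branches, with holomorphic normalized eigenfields, and that no other eigenvalues are nearby. These are Theorems 3.7 and 3.9 of \cite{KV}; Remark~\ref{r.compare} compares the statements.

From \cite{KV} we keep the plan of passing to a compact operator through a $\de$-dependent Helmholtz projection, and then applying Rellich's theorem. The main work in \cite{KV} is to show that this projection is analytic. Its Taylor coefficients are built by induction, alternating Neumann problems in the core with Dirichlet problems in the shell and adjusting a flux constant at each order. Trace estimates and a majorant lemma then give convergence. Here all of this is replaced by one inequality, Lemma~\ref{l.key}, after which the projection is given by a formula. We also need neither fractional powers of $\curl\curl$ nor a separate construction at $\de=0$. No result of \cite{KV} is used in the proofs.

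\subsection{Related literature}

We know of no proof of the theorem other than that of \cite{KV}. The devices used below have precedents in neighboring problems.
\begin{itemize}
\item Extension inequalities were used by Bruno \cite{Bruno} to keep the singularities of an effective conductivity away from zero and infinite contrast. Lemma~\ref{l.key} is an instance of this idea. Our operator $A_0$ is essentially the Poincar\'e variational operator of \cite{KPS,BDT}, restricted to the complement of its kernel. Writing an effective operator as a Schur complement is standard in the theory of composites \cite{Milton}.
\item Removing the curl-free fields that vanish where a coefficient is positive is a familiar gauge for eddy current problems; see Pauly, Picard, Trostorff and Waurick \cite{PPTW}. What matters here is that, by \eqref{e.decouple}, this one gauge is exact for all $\de$.
\item Lipton, Viator, Jim\'enez Bola\~nos and Adili \cite{LVJA} obtain power series in the contrast for the Bloch spectrum of a periodic Maxwell problem with $C^{1,\gamma}$ inclusions. They also split the space according to where fields vanish. They work with the magnetic field, and use layer potentials and Neumann--Poincar\'e spectra.
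\item Order-by-order expansions like the one in \cite{KV} appear for scalar transmission problems in \cite{CDP,KV1}.
\end{itemize}

\section{A warm-up matrix problem}

The mechanism is visible with three unknowns. Let $B$ be a real symmetric $3\times3$ matrix, playing the role of $1_D$, with $Be_3=0$ and $B_{22}>0$. Put $\e=B+\de(I-B)$ and consider
\[
\operatorname{diag}(1,0,0)\,u=\la\,\e u,\qquad \la\neq0 .
\]
At $\de=0$ the vector $e_3$ is a solution for every $\la$. But the third row is just $\la\de u_3=0$, so we may impose $u_3=0$ for all $\de$ and discard that row. The other two rows give
\[
u_2=-\frac{\e_{21}}{\e_{22}}\,u_1,\qquad \frac1\la=\e_{11}-\frac{\e_{12}\e_{21}}{\e_{22}} .
\]
Both right-hand sides are holomorphic near $\de=0$ because $B_{22}>0$. For Maxwell's equations the three coordinates become three subspaces, and the only estimate to prove is the analogue of $B_{22}>0$.

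\section{Perturbation theory for the Maxwell eigenproblem}

\subsection{A Helmholtz projection}

Besides Rellich's theorem, recalled in Appendix~\ref{s.rellich}, we use three standard facts.
\begin{itemize}
\item[(F1)] The space $C_c^\infty(\Omega;\C^3)$ is dense in $X$. A curl-free $L^2$ field on a ball is the gradient of an $H^1$ function \cite[Chapter I, \S2]{GR}.
\item[(F2)] A bounded set of divergence-free fields in $X$ is relatively compact in $L^2$ \cite[Theorem 2.8]{ABDG}.
\item[(F3)] There is $C=C(D,\Omega)$ such that every $\varphi\in H^1(D)$ of mean zero has an extension $\psi\in H^1_0(\Omega)$ with $\|\nabla\psi\|\le C\|\nabla\varphi\|_{L^2(D)}$. This is the Sobolev extension theorem \cite[Chapter VI, Theorem 5]{Stein}, combined with a cutoff and Poincar\'e's inequality.
\end{itemize}
We have $\nabla H_0^1(\Omega)\subset G$. Also, by (F1), any $g\in G$ remains curl-free when extended by zero to $\R^3$, so $g|_D$ is the gradient of a function in $H^1(D)$.

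The norms of $X$ and $L^2$ agree on $G$, so $G$ and $N$ are closed in $L^2$. This gives the $L^2$-orthogonal decomposition
\[
X=V\oplus Z\oplus N,\qquad V:=X\cap G^\perp,\qquad Z:=G\cap N^\perp .
\]
Fields in $V$ are divergence-free, so the inclusion $J:V\to L^2$ is compact by (F2). Since $V\cap G=\{0\}$, the usual compactness argument shows that $\|\curl v\|$ is an equivalent norm on $V$. We regard $V$ as a Hilbert space with inner product $\langle v,w\rangle:=(\curl v,\curl w)$.

\begin{lemma}\label{l.key}
Every $z\in Z$ satisfies $\|z\|\le C\|z\|_{L^2(D)}$.
\end{lemma}

\begin{proof}
Write $z=\nabla\varphi$ in $D$, with $\varphi$ of mean zero, and let $\psi$ be the extension in (F3). Then $\nabla\psi-z$ lies in $G$ and vanishes in $D$. It therefore lies in $N$, and is orthogonal to $z$. Hence $\|z\|\le\|\nabla\psi\|\le C\|z\|_{L^2(D)}$.
\end{proof}

Let $P$ be the orthogonal projection of $L^2$ onto $Z$, and let $A_\de:=P\e_\de|_Z$. The operator $A_0$ is self-adjoint on $Z$, and Lemma~\ref{l.key} says that $A_0\ge C^{-2}$. Moreover $A_\de$ is affine in $\de$, with $\|A_\de-A_0\|\le|\de|$. By the Neumann series, $A_\de^{-1}$ exists and is holomorphic in operator norm for $|\de|<C^{-2}$. For such $\de$, define $L_\de:V\to X$ and $K_\de:V\to V$ by
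\begin{equation}\label{e.LK}
L_\de v:=v-A_\de^{-1}P\e_\de v,\qquad
K_\de:=J^*\bigl(\e_\de-\e_\de A_\de^{-1}P\e_\de\bigr)J .
\end{equation}
Thus $L_\de v$ is the unique $\bE\in v+Z$ with $P\e_\de\bE=0$, and
\[
\langle K_\de v,w\rangle=(\e_\de L_\de v,w)\qquad(v,w\in V).
\]
Both families are holomorphic in operator norm, and $K_\de$ is compact because $J$ is. For real $\de$ the operators $\e_\de$ and $A_\de^{-1}P$ are self-adjoint on $L^2$, so $K_\de$ is self-adjoint.

\begin{proposition}\label{p.equiv}
For $|\de|<C^{-2}$ and $\la\ne0$, the map $L_\de$ is an isomorphism from $\ker(K_\de-\la^{-1})$ onto $\cE_\de(\la)$.
\end{proposition}

\begin{proof}
A field $\bE\in X$ orthogonal to $N$ has the form $v+z$ with $v\in V$ and $z\in Z$. We test \eqref{e.weak} on each of the three subspaces. On $N$ it holds automatically, by \eqref{e.decouple}. On $Z$ it says that $P\e_\de\bE=0$, that is, $\bE=L_\de v$. On $V$ it then says that $v=\la K_\de v$. Finally, $L_\de$ is injective because the $V$-component of $L_\de v$ is $v$.
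\end{proof}

\subsection{The limiting problem}

\begin{theorem}\label{t.limit}
The eigenvalues of \eqref{e.strong} at $\de=0$ are positive, have finite multiplicity, and form an infinite sequence tending to infinity. Their eigenfields satisfy $\operatorname{div}(1_D\bE)=0$ in $\Omega$.
\end{theorem}

\begin{proof}
Since $1_DL_0v\perp Z$ and $L_0v-v\in Z$, we have $\langle K_0v,v\rangle=\|L_0v\|_{L^2(D)}^2\ge0$. A divergence-free $v\in C_c^\infty(D;\C^3)$ is orthogonal to $G$, whose elements are gradients in $D$. So $v\in V$, $L_0v=v$ and $\langle K_0v,v\rangle=\|v\|^2$. Hence the compact nonnegative operator $K_0$ has infinite rank. Now apply the spectral theorem and Proposition~\ref{p.equiv}. The last assertion follows by taking gradients as test fields in \eqref{e.weak}.
\end{proof}

\subsection{The analytic branches}

\begin{theorem}\label{t.main}
Let $\la_*$ be an eigenvalue of \eqref{e.strong} at $\de=0$, of multiplicity $h$. There are $\de_0>0$ and functions $\la_j(\de)\in\C\setminus\{0\}$ and $\bE_j(\de)\in X$, $j=1,\dots,h$, given by convergent power series on the complex disc $|\de|<\de_0$, with the following properties.
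\begin{enumerate}
\item[(i)] $\la_j(0)=\la_*$, and $\bE_j(\de)\in\cE_\de(\la_j(\de))$ for $|\de|<\de_0$. In particular, $\e_\de\bE_j(\de)\perp G$.
\item[(ii)] For all $|\de|<\de_0$,
\[
\int_\Omega\e_\de\,\bE_i(\de)\cdot\bE_j(\de)\,dx=\begin{cases}1&\text{if }i=j,\\0&\text{if }i\neq j.\end{cases}
\]
\item[(iii)] Let $\Lambda\subset\C$ be a compact set containing no eigenvalue of the limiting problem other than $\la_*$. For all sufficiently small complex $\de$, every eigenvalue $\la\in\Lambda$ of \eqref{e.strong} is one of the $\la_j(\de)$, and $\cE_\de(\la)$ is spanned by the $\bE_j(\de)$ with $\la_j(\de)=\la$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1. The branches.} By Proposition~\ref{p.equiv}, $1/\la_*$ is an eigenvalue of $K_0$ of multiplicity $h$. Theorem~\ref{t.rellich} gives holomorphic eigenpairs $(\mu_j(\de),v_j(\de))$ of $K_\de$. For small $\de$, put
\[
\la_j(\de):=1/\mu_j(\de),\qquad u_j(\de):=L_\de v_j(\de).
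\]
These are holomorphic, and by Proposition~\ref{p.equiv} they satisfy (i) with $u_j$ in place of $\bE_j$. They also satisfy (iii): apply Theorem~\ref{t.rellich}(b) to the closed set $F=\{1/\la:\la\in\Lambda,\ \la\ne0\}$, which does not contain $0$.

\smallskip
\textbf{Step 2. Normalization.} Let $M(\de)$ be the complex symmetric matrix with entries $M_{ij}=\int_\Omega\e_\de\,u_i\cdot u_j$. Taking $\bF=\overline{u_j}$ in the equation for $u_i$, and then exchanging $i$ and $j$, gives
\[
\la_iM_{ij}=\int_\Omega(\curl u_i)\cdot(\curl u_j)=\la_jM_{ij}.
\]
So $M$ commutes with $\operatorname{diag}(\la_1,\dots,\la_h)$.

The matrix $M(0)$ is invertible. Indeed, it represents the bilinear form $\int_Du\cdot w$ on $\cE_0(\la_*)$ in the basis $u_j(0)$. This space is invariant under complex conjugation, and $\la_*\int_Du\cdot\overline u=\|\curl u\|^2>0$ for each of its nonzero elements $u=L_0v$. So the form is nondegenerate.

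Fix a branch of $\zeta^{-1/2}$ near the spectrum of $M(0)$. For small $\de$, the Cauchy integral formula defines a holomorphic matrix $R(\de):=M(\de)^{-1/2}$. For each $\de$ it is a polynomial in $M(\de)$. Hence $R$ is symmetric, and $R_{ij}(\de)=0$ unless $\la_i(\de)=\la_j(\de)$. The fields $\bE_j:=\sum_iR_{ij}u_i$ therefore still satisfy (i) and (iii), and (ii) is the identity $R^TMR=I$.
\end{proof}

\begin{remark}[Comparison with {\cite[Theorem 3.9]{KV}}]\label{r.compare}
That theorem assumes $\Omega$ simply connected, gives convergence of the eigenfields in $L^2$, and takes $\Lambda$ to be a real interval about $\la_*$. Theorem~\ref{t.main} contains it, with two corrections to its wording.

First, the limiting eigenvalues must be those of the PDE at $\de=0$, as in \cite[Theorem 3.7]{KV}. They are the reciprocals of the nonzero eigenvalues of the family $\mathbb K_\de$ of \cite[\S3.3]{KV} at $\de=0$; for connected $\partial\Omega$, that family is unitarily equivalent to our $K_\de$. The separate formula for $\mathbb K_0$ in \cite[\S3.2.2]{KV} omits the gradient correction.

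Second, \cite{KV} places the eigenfields in the space $W$ of fields orthogonal to gradients of functions constant on $\partial\Omega$. It is $\e_\de\bE_j$ that lies in $W$, as follows from (i) and from the construction in \cite{KV}. The fields $\bE_j$ themselves need not be divergence-free. For example, the electrostatic modes of concentric balls in \cite[\S4]{KV} are orthogonal to $N$, hence are combinations of the $\bE_j(0)$, and their normal components jump across $\partial D$.
\end{remark}

\appendix
\section{Rellich's theorem}\label{s.rellich}

\begin{theorem}\label{t.rellich}
Let $K_\de$ be a family of compact operators on a complex Hilbert space, holomorphic in operator norm near $\de=0$ and self-adjoint for real $\de$. Let $\mu\neq0$ be an eigenvalue of $K_0$ of multiplicity $h$.
\begin{enumerate}
\item[(a)] There are scalars $\mu_j(\de)$ and vectors $v_j(\de)$, $j=1,\dots,h$, holomorphic near $0$, such that $K_\de v_j(\de)=\mu_j(\de)v_j(\de)$, $\mu_j(0)=\mu$, and the $v_j(\de)$ are orthonormal for real $\de$.
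\item[(b)] Let $F\subset\C$ be closed and contain no point of the spectrum of $K_0$ other than $\mu$. For all sufficiently small complex $\de$, every eigenvalue $\zeta\in F$ of $K_\de$ is one of the $\mu_j(\de)$, and its eigenspace is spanned by the $v_j(\de)$ with $\mu_j(\de)=\zeta$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Chapter II, \S2, Theorem 1]{Rellich}, the result also invoked in \cite{KV}. Part (b) is the usual stability of the spectrum \cite[Chapter VII, \S1.3]{Kato}, and we recall the reason. Take a small open disc $U$ about $\mu$. The resolvent of $K_0$ is bounded on $(F\setminus U)\cup\partial U$, so $K_\de$ has no spectrum there when $\de$ is small. The Riesz projection of $K_\de$ for $U$ is continuous in $\de$, so it has rank $h$. Its range is therefore spanned by the $h$ independent eigenvectors $v_j(\de)$.

\end{document}
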